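\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}_{B,A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Partial-Matching RMS Distance Under Translation:\\ A Short Proof of the Complexity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern $B$ of $m$ points is translated in the plane and matched one-to-one into a set $A$ of $n$ points, so as to minimize the sum of the squared distances. The optimal matchings induce a convex subdivision of the plane of translations. Ben-Avraham et al.\ proved that its complexity is $O(n^2m^{3.5}(e\ln m+e)^m)$. We give a short proof of the stronger bound $O(n^2m^24^m)$, using one application of Helly's theorem and a double count of the subsets of $A$. The same proof bounds the number of regions in $\R^d$ by $2^{2m+d}(mn)^d$.

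\medskip
\noindent\textbf{Keywords:} partial matching, RMS distance, convex subdivision, Helly's theorem
\end{abstract}

\section{Introduction}

Suppose that a small planar point set $B$ is to be located inside a larger one, $A$. We may translate $B$, and we must then give each of its points a partner of its own in $A$, paying the squared distance for each pair. The best choice of partners changes as $B$ moves. This paper concerns the number of essentially different choices that occur.

\subsection{The partial-matching subdivision}

Throughout, $A,B\subset\R^2$, with $|A|=n$, $|B|=m$ and $1\le m\le n$. No general position is assumed. A \emph{matching} is an injection $\pi:B\to A$, and $\pi(B)$ is its \emph{matched set}. The cost of $\pi$ at a translation $t\in\R^2$ is
\[
f(\pi,t)=\sum_{b\in B}\|b+t-\pi(b)\|^2 .
\]
A matching is \emph{optimal at $t$} if it minimizes this cost, and the minimum is the \emph{partial-matching RMS distance} between $B+t$ and $A$. Grouping together the translations that have the same optimal matchings yields the \emph{partial-matching subdivision} $\DD$. Its full-dimensional faces are called \emph{regions}, and its \emph{complexity} is the total number of regions, edges and vertices.

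\subsection{Background}

Rote~\cite{Rote} showed that $\DD$ is a convex subdivision and that a line meets the interiors of at most $m(n-m)+1$ regions. The main combinatorial result of Ben-Avraham et al.~\cite[Theorem~2]{BHJKRST} is that the complexity of $\DD$ is
\begin{equation}\label{eq:old}
O\bigl(n^2m^{3.5}(e\ln m+e)^m\bigr).
\end{equation}
They also construct sets with $\Omega(m^2(n-m)^2)$ regions. Whether there is an upper bound polynomial in $m$ and $n$ remains open; see~\cite{Agarwal,Rubix}.

The proof of \eqref{eq:old} has two stages. The first uses the Clarkson--Shor technique~\cite{CS} to build an arrangement of bisectors with $O(n^2m^4)$ cells, in each of which every point of $B+t$ has a fixed ordered list of $m$ nearest neighbors. The second shows that optimal matchings are Pareto efficient for these lists, and counts their matched sets by a theorem of Asinowski, Keszegh and Miltzow~\cite{AKM} on house allocation. Gerbner et al.~\cite{Gerbner} kept this reduction and sharpened the count. They combined a lemma from~\cite{AKM} with a theorem of Frankl and Pach~\cite{FP}, which rests on Bollob\'as's set-pair inequality, and obtained the bound $O(n^2m^{3.5}4^m)$. Theirs is the closest earlier result that we know.

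\subsection{Our results}

We prove that $\DD$ has at most $4^{m+1}m^2n^2$ regions, and that its complexity is at most six times this number (Theorem~\ref{thm:main}). This implies \eqref{eq:old}, and saves a factor of $m^{1.5}$ over the bound stated in~\cite{Gerbner}. In $\R^d$ we obtain $2^{2m+d}(mn)^d$ regions (Theorem~\ref{thm:dim}), whereas the bound given in~\cite{BHJKRST} grows like $n^{2d}$.

The proof uses neither of the two stages above: there is no arrangement to construct and no house allocation problem to solve. We show that a matched set $S$ can be recovered from two of its matched pairs together with any set $R\subseteq A\setminus S$ that contains a certain $m+2$ or fewer points. Since a fraction at least $4^{-m-1}$ of all subsets $R\subseteq A$ qualify, there cannot be many sets $S$. Besides the bound on the number of edges of a planar graph, the only result we use is the following (see~\cite[Section~1.3]{Mat}).

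\medskip
\noindent\textbf{Helly's theorem.} \emph{If a finite family of convex sets in $\R^d$ has empty intersection, then so does some subfamily of at most $d+1$ sets.}
\medskip

The individual devices are known. The exchange property \eqref{eq:adm} below is used in~\cite{BHJKRST}, and is called $1$-Pareto optimality in~\cite{AKM}. Identifying an intersection of convex sets by an extremal point, which $d$ of the sets already determine, is the idea of the standard proof of the fractional Helly theorem~\cite[Section~8.1]{Mat}. The final count is the random-subset argument behind Tuza's set-pair inequality~\cite{Tuza} and the Clarkson--Shor technique; set pairs were brought to this problem in~\cite{Gerbner}. What is new here is Lemma~\ref{lem:key}, in which the same set $R$ recovers first a translation and then the matched set.

\section{Basic properties of $\DD$}

As in~\cite{Rote}, we expand the cost as
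\[
f(\pi,t)=m\|t\|^2+\langle t,v_\pi\rangle+f(\pi,0),
\qquad\text{where}\quad
v_\pi=2\sum_{b\in B}b-2\sum_{a\in\pi(B)}a .
\]
The first term is common to all matchings. Hence $\DD$ is the minimization diagram of the affine functions $t\mapsto\langle t,v_\pi\rangle+f(\pi,0)$, and its regions are the maximal convex polygons on which their lower envelope is affine. The envelope has different gradients on different regions. If $\pi$ is optimal at an interior point of a region, then the gradient there is $v_\pi$, which depends only on the matched set $\pi(B)$.

Call $S\subseteq A$ \emph{admissible} if there are a translation $t$ and a matching $\pi$ with $\pi(B)=S$ such that
\begin{equation}\label{eq:adm}
\|b+t-\pi(b)\|<\|b+t-a\|\qquad\text{for all } b\in B \text{ and } a\in A\setminus S .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\rho$ be the number of regions of $\DD$.
\begin{enumerate}[(i)]
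\item There are at least $\rho$ admissible sets.
\item The complexity of $\DD$ is at most $6\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the interior of each region choose a translation $t$ at which no point of $B+t$ is equidistant from two points of $A$; this excludes only finitely many lines. Let $\pi$ be optimal at $t$. Then \eqref{eq:adm} holds, since otherwise reassigning $b$ to the unmatched point $a$ would lower the cost. Different regions give different vectors $v_\pi$, and therefore different sets $\pi(B)$.

(ii) Two regions share at most one edge, by convexity. So the dual graph is simple and planar, and there are at most $3\rho$ edges. Each vertex lies on at least three edges, so there are at most $2\rho$ vertices.
\end{proof}

\section{Bounding the complexity of $\DD$}

If $n=m$ there is only one admissible set, so assume that $n>m$. For every admissible set fix one pair $(\pi,t)$ satisfying \eqref{eq:adm}. Altogether these are finitely many strict inequalities, so there is a single $\eps>0$ such that all of them hold in the stronger form $t\in H(b,\pi(b),a)$, where
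\[
H(b,s,a)=\bigl\{x\in\R^2 \;:\; \|b+x-s\|^2+\eps\le\|b+x-a\|^2\bigr\}.
\]
For $s\ne a$ this is a closed halfplane, because the terms $\|x\|^2$ cancel. The margin $\eps$ serves only to keep \eqref{eq:adm} strict on the boundary of the halfplane. Recall that a nonempty closed convex set has a unique point nearest to the origin.

\begin{lemma}\label{lem:key}
To every admissible set $S$ one can assign a \emph{label} $(b_1,s_1,b_2,s_2)\in(B\times A)^2$ and a set $N_S\subseteq A\setminus S$ with $|N_S|\le m+2$, such that for every $R$ with
\begin{equation}\label{eq:R}
N_S\subseteq R\subseteq A\setminus S,
\end{equation}
the following rule recovers $S$ from the label and $R$.
\begin{enumerate}[(1)]
\item Find the point $t^*$ nearest to the origin in
$\displaystyle C=\bigcap_{a\in R}\bigl(H(b_1,s_1,a)\cap H(b_2,s_2,a)\bigr)$.
\item Report the points of $A$ that lie in the union, over $b\in B$, of the open disks with center $b+t^*$ and radius $\dist(b+t^*,R)$.
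\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the matching fixed for $S$, and put
\[
Q=\bigcap_{b\in B}\ \bigcap_{a\in A\setminus S}H(b,\pi(b),a).
\]
By the choice of $\eps$, the set $Q$ is nonempty. Let $q$ be its point nearest to the origin. The (possibly empty) open disk $U=\{x:\|x\|<\|q\|\}$ misses $Q$. Apply Helly's theorem to $U$ and the halfplanes defining $Q$. All these halfplanes contain $q$, so a subfamily with empty intersection must include $U$. Hence there are two of them, not necessarily distinct,
\[
H_1=H(b_1,\pi(b_1),a_1)\quad\text{and}\quad H_2=H(b_2,\pi(b_2),a_2),
\qquad\text{with}\quad U\cap H_1\cap H_2=\emptyset .
\]
Give $S$ the label $(b_1,\pi(b_1),b_2,\pi(b_2))$. Let $N_S$ consist of $a_1$, $a_2$ and, for each $b\in B$, one nearest neighbor of $b+q$ in $A\setminus S$.

Now let $R$ satisfy \eqref{eq:R}. We have $Q\subseteq C$ because $R\subseteq A\setminus S$, and $C\subseteq H_1\cap H_2$ because $a_1,a_2\in R$. Thus $C$ contains $q$ and misses $U$, so step~(1) finds $t^*=q$.

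For each $b\in B$, the set $R\subseteq A\setminus S$ contains a nearest neighbor of $b+q$ in $A\setminus S$. So the disk around $b+q$ in step~(2) has radius $\dist(b+q,A\setminus S)$. Being open, it contains no point of $A\setminus S$. It does contain $\pi(b)$, since $q\in Q$ and $\eps>0$. Therefore step~(2) reports exactly $\pi(B)=S$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $A,B\subset\R^2$ with $|A|=n\ge|B|=m\ge1$, the subdivision $\DD$ has at most $4^{m+1}m^2n^2$ regions. Its complexity is $O(n^2m^24^m)$, and in particular $O(n^2m^{3.5}(e\ln m+e)^m)$.
\end{theorem}

\begin{proof}
Let $k$ be the number of admissible sets, and count the pairs $(S,R)$ in which $S$ is admissible and $R$ satisfies \eqref{eq:R}. Each $S$ occurs in $2^{n-m-|N_S|}\ge 2^{n-2m-2}$ pairs. By Lemma~\ref{lem:key}, a pair is determined by $R$ and the label of $S$, so there are at most $2^n(mn)^2$ pairs. Hence
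\[
k\cdot 2^{n-2m-2}\le 2^n(mn)^2,\qquad\text{that is,}\qquad k\le 4^{m+1}m^2n^2 .
\]
Lemma~\ref{lem:basic} now bounds the number of regions and the complexity. The last assertion follows because $4<e\ln m+e$ for $m\ge2$, and $m=1$ affects only the constant.
\end{proof}

The definition of $\DD$ makes sense in any dimension, and the proof carries over.

\begin{theorem}\label{thm:dim}
For all $A,B\subset\R^d$ with $|A|=n\ge|B|=m\ge1$, the subdivision $\DD$ has at most $2^{2m+d}(mn)^d$ regions.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:basic}(i) holds with hyperplanes in place of lines. In Lemma~\ref{lem:key}, Helly's theorem gives $d$ halfspaces in place of two halfplanes, so the label lies in $(B\times A)^d$ and $|N_S|\le m+d$. The count becomes $k\cdot2^{n-2m-d}\le 2^n(mn)^d$.
\end{proof}

\noindent\emph{Remark.}
For $m\ge2$ and $n\ge2m$, Theorem~\ref{thm:main} is within a factor $O(4^m)$ of the lower bound in~\cite{BHJKRST}. Counting admissible sets cannot give a polynomial bound. Indeed, for $A=\{-3,0,3\}$ and $B=\{-1,1\}$ on a line, both $\{-3,0\}$ and $\{0,3\}$ satisfy \eqref{eq:adm} at $t=0$. Taking $m/2$ widely separated copies of this configuration gives at least $2^{m/2}$ admissible sets, with $n=3m/2$.

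\end{document}
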